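# The Competitive Ratio of Paging with Deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study paging with deadlines, in which a request may be served at any time between its arrival and its deadline. With a cache of size $k$, the deterministic competitive ratio was known to lie between $k+\frac12$ and $k+1$ once at least two pages are outside the cache. We show that the best ratio valid for all page sets is exactly $k+1$, so FIFO is optimal even among algorithms that see deadlines in advance. For algorithms that do not see them, four pages outside the cache already force this ratio. With exactly two pages outside the cache, FIFO is not optimal: we give algorithms with ratio $k+\frac12$ for $k\ge2$ and $\frac53$ for $k=1$, and both ratios are best possible. We also determine the ratio under resource augmentation, and we prove a randomized lower bound that tends to $H_{k+1}$, above the ratio $H_k$ of classical paging.

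## 1 Introduction

Classical paging is completely understood in terms of competitive ratios. With a cache of size $k$, the ratio is $k$ for deterministic algorithms [11] and $H_k=1+\frac12+\dots+\frac1k$ for randomized ones [5, 9]. Neither value depends on the number of pages outside the cache, which are called *holes*.

The classical model serves every request on arrival. Many requests, however, only need to be answered in time. A background job needs its data before its result is due, and a batch query can wait until the batch closes. In *paging with deadlines*, a request is served if its page is in the cache at some moment between its arrival and its deadline. An algorithm is *clairvoyant* if it learns each deadline when the request arrives, and *nonclairvoyant* if it learns the deadline only when it expires.

Melnyk, Thelen and Wang recently discovered that the number of holes matters in this model. Write $h$ for this number.

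**Theorem A ([10]).** *FIFO, which is nonclairvoyant, is $(k+1)$-competitive for paging with deadlines, and $k$-competitive if $h=1$. If $h\ge2$, every deterministic algorithm has competitive ratio at least $k+\frac12$.*

They left open where the true ratio lies between these bounds, and what randomization can achieve. The difficulty is that a fetch can serve more requests than the one that caused it. While an offline algorithm replaces a page, it can pass the free slot through other pages and serve their requests at a cost of one each. It can also serve a request and evict the page before the deadline. In both cases the online algorithm later meets a deadline that tells it nothing about the offline cache.

We show that each end of the gap is the truth in one regime. Our first result settles the general case. It also covers resource augmentation, where the classical ratio is $k/(k-\ell+1)$ [11].

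**Theorem 1.** *Every deterministic algorithm, even a clairvoyant one, has competitive ratio at least $k+1-\frac1h$. More generally, let the offline cache have size $\ell\le k$ and let $m=\lfloor h/(k-\ell+1)\rfloor\ge1$. Then every deterministic algorithm has ratio at least $\frac{k+1-1/m}{k-\ell+1}$, and FIFO is $\frac{k+1}{k-\ell+1}$-competitive.*

Hence the best ratio that holds for all page sets is exactly $k+1$, or $\frac{k+1}{k-\ell+1}$ with augmentation. Without clairvoyance, no limit in $h$ is needed.

**Theorem 2.** *If $h\ge4$, the optimal competitive ratio of deterministic nonclairvoyant algorithms is exactly $k+1$.*

One might expect FIFO to be optimal with two holes as well. It is not.

**Theorem 3.** *If $h=2$, the optimal deterministic competitive ratio is $k+\frac12$ for $k\ge2$, and $\frac53$ for $k=1$. This holds with and without clairvoyance.*

Finally, deadlines make paging strictly harder for randomized algorithms too, as soon as there is a second hole.

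**Theorem 4.** *Every randomized algorithm, even a clairvoyant one, has competitive ratio at least $H_{k+1}-\frac1{(k+1)h}$ against an oblivious adversary.*

The table collects the deterministic ratios. An interval marks a case that we do not determine exactly.

| Holes | Previously known | Nonclairvoyant | Clairvoyant |
|---|---|---|---|
| $h=1$ | $k$ | $k$ | $k$ |
| $h=2$, $k\ge2$ | $[k+\frac12,\,k+1]$ | $k+\frac12$ | $k+\frac12$ |
| $h=2$, $k=1$ | $[\frac32,\,2]$ | $\frac53$ | $\frac53$ |
| $h=3$ | $[k+\frac12,\,k+1]$ | $[k+\frac23,\,k+1]$ | $[k+\frac23,\,k+1]$ |
| $h\ge4$ | $[k+\frac12,\,k+1]$ | $k+1$ | $[k+1-\frac1h,\,k+1]$ |
| worst case over $h$ | $[k+\frac12,\,k+1]$ | $k+1$ | $k+1$ |

## 2 Related Work

Sleator and Tarjan [11] determined the deterministic ratio of classical paging. Their adversary, which always requests a missing page among $k+1$ candidates, is a building block of our deterministic lower bounds. Fiat et al. [5] proved the randomized lower bound $H_k$, and McGeoch and Sleator [9] matched it. Section 6 uses the marking argument of [5] within each stage. The value $k+1$ is also the deterministic ratio of caching with bypassing (see [4]), where a request may be served without caching its page.

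Azar, Ganesh, Ge and Panigrahi [1] introduced paging with delay as a special case of online service with delay, and gave an $O(k)$-competitive algorithm. Krnetić, Melnyk, Wang and Wattenhofer [7] proved a lower bound of $2k+1$ for it. For weighted pages, Gupta, Kumar and Panigrahi [6] gave a randomized $O(\log k\log n)$-competitive algorithm on $n$ pages. Born, Disser and Thelen [3] improved this to $O(\log k)$.

The closest work is that of Melnyk, Thelen and Wang [10], whose model we follow. They observed that with two holes the offline algorithm gains by serving requests in a different order. Theorem 1 extends their lower bound from two holes to any number. The lower bound in Theorem 3 for $k\ge2$ is theirs, as is the upper bound in Theorem 2.

Two further ideas come from earlier work. Ending a round as soon as the algorithm serves a request early, and playing the next round on a finer time scale, is familiar from lower bounds for joint replenishment [2]. The shadow in Section 4.3 adapts the usual reduction to lazy server algorithms [8].

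## 3 Preliminaries

### 3.1 Problem Statement

There are $n=k+h$ pages, with $k,h\ge1$. A request consists of a page, an arrival time and a deadline that is no earlier than the arrival. It is served if its page is in the cache at some moment between these two times, inclusive. Every request must be served. A fetch costs $1$, evictions are free, and several fetches may take place at one instant. As in [10], the events at one instant are ordered: requests arrive, the offline algorithm moves, the online algorithm moves, and deadlines expire.

The online algorithm has a cache of size $k$. The offline algorithm has a cache of size $\ell$, and $\ell=k$ unless we say otherwise. Its initial cache is contained in the initial online cache. Keeping a page never hurts, so we assume that both caches are always full.

Let $\mathrm{ALG}$ and $\mathrm{OPT}$ denote the online cost and the optimal offline cost. An algorithm is $\rho$-*competitive* if $\mathrm{ALG}\le\rho\cdot\mathrm{OPT}+b$ on every input, where $b$ does not depend on the input. For a randomized algorithm, $\mathrm{ALG}$ is the expected cost. The actions of a nonclairvoyant algorithm up to time $t$ do not depend on deadlines later than $t$.

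### 3.2 Notation and Terminology

The words *cached* and *hole* always refer to the online cache. We write $A+p$ and $A-p$ for $A\cup\{p\}$ and $A\setminus\{p\}$. To *demand* a page is to issue a request whose deadline equals its arrival time. Demanding a hole forces a fetch.

Our algorithms act only when the deadline of an unserved request is reached. We call such an action a *step*, and handle simultaneous deadlines one at a time. FIFO keeps its cache in a queue, with position $1$ at the front and position $k$ at the back. In each step it evicts the front page and appends the requested page.

## 4 Algorithm and Analysis

### 4.1 Basic Ideas

Let $h=2$ and $k\ge2$. Give the two initial holes the *sides* $0$ and $1$. When a step fetches a hole, the evicted page inherits its side. In the following examples every page is requested again just after it is evicted, and the deadlines dictate the side of each step.

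**Example 1.** Run FIFO on a periodic input with $k$ steps on side $0$ followed by one step on side $1$. Suppose that the two caches agree at the start of a period, and that the offline algorithm has already served the request for the hole $p$ on side $0$. The first $k$ steps evict the $k$ pages that the offline algorithm holds, so it serves the new requests on arrival. It then replaces the last of these pages by the hole on side $1$. The final step evicts $p$ and restores the starting situation. FIFO pays $k+1$ per offline fetch.

FIFO keeps the useless page $p$ too long. Since $p$ is fetched at a change of side, we might exchange the last two pages of the queue after every such step. This fails as well.

**Example 2.** Let the sides alternate in blocks of $k+1$ steps, and let the caches agree at the start of a block. The offline algorithm replaces the back page $q$ by the hole that is about to be fetched. Because of the exchange, $q$ is evicted only in the last step of the block. All other pages evicted in the block are in the offline cache. The caches then agree again, and the ratio is still $k+1$.

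So an exchange gains one step in one situation and loses one in the other, and in general the algorithm cannot tell which it faces. It does not have to. Our goal is two offline fetches for every $2k+1$ steps. An offline algorithm that has already paid more than this leaves room for a wrong decision. For one that has paid exactly this much, the sides of a few recent steps reveal the right decision.

### 4.2 Algorithm Description

Algorithm $\mathcal A$ behaves like FIFO, except that some steps are *swaps*. A swap is a FIFO step followed by an exchange of the last two pages of the queue. Let $\lambda_t$ be the side of step $t$.

The steps are divided into *rounds* $s+1,\dots,s+2k+1$, where $s$ is a multiple of $2k+1$. A round is *special* if step $s+1$ is a swap and $\lambda_{s+k}=\lambda_{s+1}$. The *anchor* of a round is step $s+k+1$ if the round is special, and step $s+k$ otherwise. The swaps are chosen as follows.

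1. Step $s+1$ is a swap if $s>0$, $\lambda_{s+1}\ne\lambda_s$, and $\lambda_s$ equals the side of the previous round's anchor.
2. Step $s+k+2$ is a swap if the round is special and $\lambda_{s+k+2}\ne\lambda_{s+k+1}=\lambda_{s+1}$.
3. No other step is a swap.

The algorithm is nonclairvoyant. We will use three immediate properties.

- Every swap changes the side.
- Since $k\ge2$, no two swaps are consecutive, and steps $s+k$, $s+k+1$ and $s+2k+1$ are never swaps.
- A page in position $i$ just before step $t+1$ is evicted in step $t+i$. The only exception is that $i=k$ and step $t+1$ is a swap, in which case it is evicted in step $t+k+1$.

### 4.3 Competitive Analysis

#### 4.3.1 The Shadow

This part applies to any $h$ and $\ell$, and to any algorithm that acts in steps. Fix an input and an optimal offline schedule. List the offline fetches and the online steps in the order in which they occur.

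We maintain a set of $\ell$ pages, the *shadow*, which is initially the offline cache. A hole is

- *held* if it is in the shadow;
- *paid* if it is not in the shadow but has been at some moment since it last became a hole;
- *open* otherwise.

Initially all holes are open. After each event in the list, as long as some open hole is in the offline cache, the shadow fetches it and drops a page that is not in the offline cache.

**Lemma 1.** *The shadow makes at most $\mathrm{OPT}$ fetches. The page whose deadline triggers a step is not open at that step.*

*Proof.* Consider the number of pages that are in the offline cache but not in the shadow. It starts at $0$, rises by at most one with each offline fetch, and falls by one with each shadow fetch. This proves the first claim.

The request that triggers a step arrived after its page last became a hole, since otherwise the algorithm would have served it. The offline schedule has this page in its cache at some moment between the arrival and the step. At that moment the shadow fetches the page if it is still open. It cannot become open again while it remains a hole. ∎

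Now suppose that each step fetches only the requested page. Call a cached page *stray* if it is not in the shadow, and call a step *charged* if it evicts a stray page. The shadow fetches only holes, so a stray page stays stray until it is evicted. The page fetched in a step is stray exactly when it was a paid hole. The evicted page becomes an open hole if the step is charged, and a held hole otherwise.

**Lemma 2.** *There are at most $\mathrm{OPT}$ charged steps.*

*Proof.* The number of open holes starts at $h$ and never exceeds $h$. It rises by one in each charged step. By Lemma 1 it falls only when the shadow fetches, and this happens at most $\mathrm{OPT}$ times. ∎

This already gives the upper bound in Theorem 1.

**Lemma 3.** *FIFO satisfies $\mathrm{ALG}\le\frac{k+1}{k-\ell+1}\,\mathrm{OPT}+k$.*

*Proof.* Take $k+1$ consecutive steps. They evict $k+1$ distinct pages: the $k$ pages cached before the first of these steps, and the page it fetches. At the first step, at most $\ell$ of these pages are in the shadow. The others are stray from then until they are evicted. So at least $k+1-\ell$ of the steps are charged, and Lemma 2 finishes the proof. ∎

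#### 4.3.2 Competitive Ratio of the Algorithm

Return to $h=2$, $\ell=k\ge2$ and algorithm $\mathcal A$. The number of stray pages now equals the number of held holes. Each shadow fetch either makes a cached page stray or turns the other hole from held to paid.

It is convenient to prolong the run forever by fictitious steps on side $0$. Before each of them, the shadow fetches that hole if it is open. Lemma 2 will be applied to the real steps only.

Right after a charged step $t$, the hole on side $\lambda_t$ is open. The *type* of $t$ is the status of the other hole at that moment. We call $t$ *exposed* if its type is open or if the back page is stray right after it. The start of the run counts as a charged step $0$ of type open. We write $t'$ for the first charged step after $t$.

**Lemma 4.** *Let $t$ be a charged step.*

*(a) Suppose that $t$ has type paid and $\lambda_{t+1}\ne\lambda_t$.*

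- *If $t+1$ is a swap, then $t'\le t+k$.*
- *If neither $t+1$ nor $t+2$ is a swap, then $t'\le t+k+1$.*
- *If $t+2$ is a swap, then $t'\le t+k$ or $t'=t+k+2$. In the latter case, right after step $t+2$ the hole on side $\lambda_{t+2}$ is held and the other hole is paid.*

*(b) In all other cases $t'\le t+k$, unless $t$ is exposed and $t+1$ is a swap, in which case $t'\le t+k+1$.*

*Proof.* (a) Step $t+1$ fetches the paid hole, which becomes a stray page. It enters at position $k-1$ if the step is a swap, and at position $k$ otherwise. This gives the first two claims.

Suppose that $t+2$ is a swap and $t'>t+k$. Just before step $t+2$, the back page is the only stray page, since any other would be evicted by step $t+k$. So exactly one hole is held.

Step $t+2$ uses side $\lambda_t$. The hole on this side was open after step $t$, so the shadow has fetched it since. The shadow has not dropped it again, because that would require a fetch on the other side, which has not been open since step $t$. So this hole is the held one. The other hole was held right after step $t+1$, and is therefore paid now.

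Step $t+2$ thus creates no stray page and leaves the holes as claimed. No hole is open until the next charged step, so the shadow does not move. Pages fetched later enter the queue behind the stray page. That page is evicted in step $t+k+2$, so $t'=t+k+2$.

(b) If $t$ has type paid, then $\lambda_{t+1}=\lambda_t$, so $t+1$ is not a swap. The shadow must fetch the open hole before step $t+1$. As no hole is held, this makes a cached page stray, and $t'\le t+k$.

If $t$ has type open, the shadow must again fetch before step $t+1$, and its first fetch makes a cached page stray. If $t$ has type held, there is a stray page right after step $t$. In both cases $t'\le t+k$, unless this stray page is at the back and $t+1$ is a swap. Then $t$ is exposed and $t'\le t+k+1$. ∎

The next lemma explains the role of the anchor. It lets the algorithm distinguish the situations of Examples 1 and 2.

**Lemma 5.** *Let $t$ be a charged step of type paid or held, and suppose that $t'$ is not a swap. If $t'$ has type paid, then $\lambda_{t'}=\lambda_t$. If $t'$ is exposed, then $\lambda_{t'}\ne\lambda_t$.*

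*Proof.* Let $c$ be the side opposite to $\lambda_t$. Open holes are created only by charged steps, so side $c$ is never open between $t$ and $t'$. The shadow therefore makes no fetch on side $c$, and so side $\lambda_t$ is never paid in this period.

If $t'$ has type paid, the paid hole must be on side $c$, so $\lambda_{t'}=\lambda_t$. If $t'$ has type open, the other open hole must be on side $\lambda_t$, so $\lambda_{t'}=c$. If the back page is stray right after $t'$, it is the page just fetched. This page was a paid hole, so again $\lambda_{t'}=c$. ∎

Let $0=\tau_0<\tau_1<\cdots$ be the charged steps.

**Lemma 6.** *Let $r\ge0$ and $s=r(2k+1)$. Then $\tau_{2r}\le s$. If $\tau_{2r}=s$, then also:*

*(i) if $s$ has type paid and $\lambda_{s+1}\ne\lambda_s$, then $s+1$ is a swap;*

*(ii) if $s$ is exposed, then $s+1$ is not a swap.*

*Proof.* We use induction on $r$. The case $r=0$ holds because step $0$ has type open and step $1$ is not a swap. Assume the claim for $r$, and let $t=\tau_{2r}$, $t'=\tau_{2r+1}$ and $t''=\tau_{2r+2}$. We begin with two observations.

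*Observation 1. We have $t'\le s+k+1$, with equality only if $t=s-1$ and $t'=t+k+2$.*

If $t=s$, then (i), (ii) and Lemma 4 give $t'\le s+k$. If $t\le s-1$, use $t'\le t+k+2$.

*Observation 2. If $t'=s+k$ and $t'$ has type paid, then the round $s+1,\dots,s+2k+1$ is not special.*

We may assume that $s+1$ is a swap. Step $s$ is not a swap, so Lemma 4 excludes both $t=s-2$ and $t=s-1$. Hence $t=s$. By (ii), $t$ is not exposed, so its type is not open. Lemma 5 gives $\lambda_{s+k}=\lambda_s\ne\lambda_{s+1}$, as required.

We now prove the following statement.

$(*)$ We have $t''\le s+2k+1$. If equality holds, then $t'$ is the anchor of the round and its type is not open.

**Case 1: $t'\le s+k-1$.** Lemma 4 gives $t''\le s+2k+1$. Equality would require $t'=s+k-1$ and a swap in step $s+k+1$, which is impossible.

**Case 2: $t'=s+k$.** Step $t'+1$ is not a swap. So $t''\le s+2k$ unless $t'$ has type paid. If it has type paid, the round is not special by Observation 2. Then $t'$ is the anchor and $t'+2$ is not a swap, so $t''\le s+2k+1$.

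**Case 3: $t'=s+k+1$.** By Observation 1 and Lemma 4, step $s+1$ is a swap. Right after it, side $\lambda_{s+1}$ is held and the other side is paid. The shadow does not move until step $t'$.

Suppose that one of the steps $s+2,\dots,s+k$ uses the paid side. The first such step fetches a stray page, which is not at the back after step $t'$. Hence $t''\le t'+k-1=s+2k$.

Otherwise the round is special and $t'$ is its anchor. If $\lambda_{t'}=\lambda_{s+1}$, then $t'$ has type paid, and by Rule 2 step $t'+1$ is a swap whenever it changes the side. If $\lambda_{t'}\ne\lambda_{s+1}$, then $t'$ has type held and step $t'+1$ is not a swap. In both cases Lemma 4 gives $t''\le t'+k=s+2k+1$.

This proves $(*)$. It remains to check (i) and (ii) when $t''=s+2k+1$. This step is not a swap, so Lemma 5 applies to the anchor $t'$. If $t''$ has type paid, its side equals that of the anchor, and Rule 1 gives (i). If $t''$ is exposed, its side differs from that of the anchor, and Rule 1 gives (ii). ∎

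**Proposition 1.** *For $h=2$ and $k\ge2$, algorithm $\mathcal A$ satisfies $\mathrm{ALG}\le(k+\frac12)\,\mathrm{OPT}+2k$.*

*Proof.* Suppose that $\mathcal A$ completes exactly $r$ rounds on the input. By Lemma 6, at least $2r$ real steps are charged. So $\mathrm{OPT}\ge2r$ by Lemma 2, while $\mathrm{ALG}\le(2k+1)r+2k$. ∎

### 4.4 A Cache of Size One

For $k=1$ there is no choice of eviction, so the algorithm must sometimes serve a request early. Let $h=2$. Let $a$ be the page that was cached before the most recent step, and let $b$ be the other hole. Before the first step, name the holes arbitrarily.

A *back step* fetches $a$. A *forward step* fetches $b$. A *double step* fetches $a$ and then $b$ at the same instant, after which both holes count as newly created.

Algorithm $\mathcal B$ has four modes and starts in mode $0$. The table gives its step, its next mode, and a *credit* used in the analysis.

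| Mode | Deadline at $a$ | Deadline at $b$ |
|---|---|---|
| 0 | back, to mode 1, credit 1 | forward, to mode 1, credit 1 |
| 1 | back, to mode 1, credit 1 | forward, to mode 2, credit 1 |
| 2 | back, to mode 0, credit 0 | double, to mode 3, credit 1 |
| 3 | back, to mode 0, credit 0 | double, to mode 0, credit 1 |

**Proposition 2.** *For $h=2$ and $k=1$, algorithm $\mathcal B$ satisfies $\mathrm{ALG}\le\frac53\,\mathrm{OPT}$.*

*Proof.* Describe the shadow by the statuses of $a$ and $b$, writing O, H and P for open, held and paid. The initial state is OO. By Lemma 1, the only possible transitions are these.

- Shadow fetch: OO→HO, OO→OH, OP→HP, HO→PH, OH→HP.
- Back step: HO→OO, HP→OP, PH→OH.
- Forward step: OP→HO, HP→OH, OH→OO, PH→OP.
- Double step: OP→HO, HP→OH, OH→OO, PH→OO.

Define a potential $\psi$ as follows.

| Mode | OO | OP | HO | HP | OH | PH |
|---|---|---|---|---|---|---|
| 0 | 0 | 2 | 1 | 2 | 1 | 2 |
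| 1 | 0 | 1 | 1 | 2 | 1 | 2 |
| 2 | 0 | 1 | 0 | 2 | 1 | 1 |
| 3 | 0 | 2 | 0 | 2 | 1 | 1 |

Comparing the list with the two tables shows that a shadow fetch raises $\psi$ by at most $1$, and that a step lowers $\psi$ by at least its credit. Since $\psi$ starts at $0$ and is nonnegative, the total credit $C$ is at most the number of shadow fetches. Thus $C\le\mathrm{OPT}$.

By induction on the steps, $3\,\mathrm{ALG}-5C$ is at most $0,-2,-4,-3$ in modes $0,1,2,3$, respectively. Hence $\mathrm{ALG}\le\frac53C$. ∎

## 5 Lower Bounds for Deterministic Algorithms

Fix a deterministic algorithm. The adversary builds the input in rounds, and it knows the online cache whenever it acts. A *plan* for a round is an offline schedule that starts from the offline cache at the beginning of the round and serves all requests of the round whose deadlines have been reached. Its cost is its number of fetches. When the round ends, the adversary commits to one plan.

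**Lemma 7.** *Let $\rho>0$. Suppose that whenever the online cache contains the offline cache, the adversary can play a round within any prescribed time interval so that some plan has cost $c$ and the algorithm makes at least $\max\{1,\rho c\}$ fetches. Then the competitive ratio is at least $\rho$.*

*Proof.* Play many rounds in succession, each ending before all deadlines left over from earlier rounds. If some page of the offline cache is a hole, demand it instead. This is a round of cost $0$ in which the algorithm makes a fetch.

After the last round, the offline algorithm serves all leftover requests with at most $n$ fetches. So $\mathrm{OPT}\le\mathrm{ALG}/\rho+n$, and $\mathrm{ALG}$ is at least the number of rounds. The claim follows as this number grows. ∎

### 5.1 Any Number of Holes

The first stage of a round yields only $k$ online fetches, but it lets the offline algorithm serve later requests in advance. Every further stage then yields $k+1$. If the algorithm also serves a request in advance, it has paid the missing fetch, and the round ends.

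*Proof of Theorem 1.* The upper bound is Lemma 3. For the lower bound, put $d=k-\ell+1$. Let $A_0$ be the offline cache at the start of a round, which is contained in the online cache. Choose disjoint sets $Z_1,\dots,Z_m$ of $d$ holes each, and times $T_1<\dots<T_m$. At the start of the round, release a request for every page of $Z_i$ with deadline $T_i$, for all $i$.

In stage $i$, the adversary waits until $T_i$ has passed. Before the next deadline it then makes $\ell$ demands, or $\ell-1$ demands if $i=1$. Each is for a hole in $A_{i-1}\cup Z_i$. Such a hole always exists, since this set has $k+1$ pages.

Let $A_i\subseteq A_{i-1}\cup Z_i$ be a set of $\ell$ pages that contains the pages demanded in the stage. For $i=1$, choose it to contain a page of $Z_1$ as well. The round ends after stage $i$ if $i=m$, or if the algorithm has fetched a page of $Z_{i+1}\cup\dots\cup Z_m$ during the round. Let $j$ be the last stage.

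*Online cost.* For $i\le j$, no page of $Z_i$ was fetched before stage $i$. So the algorithm fetches all $d$ of them in stage $i$, before the demands. Together with the demands, this gives $k$ fetches in stage $1$ and $k+1$ in each later stage. If $j<m$, there is one more fetch, of a page in a later set. In either case the algorithm makes at least $(k+1-\frac1m)j$ fetches.

*Offline cost.* At time $T_1$, evict a page of $A_0\setminus A_1$. Pass the free slot through all pages of $Z_i\setminus A_i$, for every $i\le j$. Then, at each time $T_i$ with $i\le j$, fetch $Z_i\cap A_i$ so that the cache becomes $A_i$. This plan serves all demands and all requests for $Z_1,\dots,Z_j$, and its cost is $dj$.

Lemma 7 now gives the ratio $(k+1-\frac1m)/d$. For $\ell=k$ we have $d=1$ and $m=h$. ∎

### 5.2 Four Holes without Clairvoyance

A round in the previous construction ends when it runs out of holes. With four holes and a nonclairvoyant algorithm, the adversary can keep one round going indefinitely. It may now release a request and decide later when it expires. Deadlines that remain undecided are placed after the last round. A request is *waiting* if its deadline is undecided and the algorithm has not served it.

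A *checkpoint of index $c$* is a moment in a round, together with a set $K$ of $k-1$ pages and two further pages $p,q$, such that:

- **(C1)** the algorithm has made at least $(k+1)c-2$ fetches in the round;
- **(C2)** there are plans of cost at most $c$ that end with the caches $K+p$ and $K+q$.

The checkpoint is *tight* if (C1) holds with equality and all of $K$ is cached. Of a tight checkpoint we also require:

- **(C3)** The pages $p,q$ can be named $x,z$ so that $x$ is a hole and the following holds. There is a waiting request $r$ for a page $w\notin K+x+z$, and a plan of cost at most $c+1$ that ends with $K+x$ and serves $r$. In addition, at least one of the following is true:
  - **(α)** a plan of cost at most $c+2$ ends with $K+x$ and serves both $r$ and a waiting request for another page $u\notin K+x+z$;
  - **(β)** a plan of cost at most $c+1$ ends with $K+z$ and serves $r$.

**Lemma 8.** *Let $h\ge4$. If the two caches agree at the start of a round, the adversary can reach a checkpoint of index $1$.*

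*Proof.* Let $W$ consist of the common cache and one hole. Release requests for all other holes. Then make $k-1$ demands, each for a hole in $W$. Let $p,q\in W$ be two pages that were not demanded, and let $K=W-p-q$. Condition (C1) holds.

Right after the releases, a plan can reach any $k$-subset of $W$ at cost at most $1$. At total cost at most $1+i$ it can also serve any $i$ of the released requests, by passing one slot through their pages. This gives (C2).

If the checkpoint is tight, only pages of $W$ were fetched, so the released requests are waiting. One of $p,q$ is a hole, and (C3) holds with (α). ∎

**Lemma 9.** *Let $h\ge4$. From a tight checkpoint of index $c$, the adversary can reach a checkpoint of index $c+1$.*

*Proof.* Take $x,z,w,r$ from (C3), and put $W=K+x+w$. Let $U$ be the set of current holes other than $x$ and $w$. It has $h-2\ge2$ pages and is disjoint from $W$. The adversary proceeds as follows.

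1. Release a request for every hole.
2. Let $r$ expire.
3. While $z$ is cached and fewer than $k-1$ demands have been made since the checkpoint, demand a hole in $K+w$. If $z$ is a hole when this loop ends, release a request for $z$ at once.
4. Let the request for $x$ from item 1 expire.
5. Demand holes in $W$ until $k-1$ demands have been made since the checkpoint.

The demands in item 3 are possible because $z$ occupies one of the $k$ slots. Let $p',q'\in W$ be two pages that were not demanded, and let $K'=W-p'-q'$. If $z$ was still cached when the loop ended, then all $k-1$ demands were in $K+w$, and we take $p'=x$.

*Condition (C1).* The algorithm fetches $w$ by item 2, fetches $x$ by item 4, and makes one fetch for each demand. These $k+1$ fetches are distinct, because no demand precedes item 3 and none before item 5 is for $x$. If the new checkpoint is tight, there are no other fetches. In that case, every request for a page outside $W$ that was waiting at the old checkpoint, or was released since, is still waiting.

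*Condition (C2).* For each undemanded page $y\in W$ we need a plan of cost at most $c+1$ that ends with $W-y$.

For $y\ne w$, follow the plan of cost at most $c$ that ends with $K+x$. It serves the new request for $x$ on arrival. Between items 1 and 2, replace $y$ by $w$. Call this plan $R_y$. By passing the slot through pages of $U$ first, it can also serve their requests at an extra cost of one per page.

For $y=w$, use the plan from (C3) that ends with $K+x=W-w$ and serves $r$.

*Condition (C3).* Suppose that the new checkpoint is tight. Name $p',q'$ as $x',z'$ so that $x'$ is a hole, and choose $x'=w$ if possible. Note that $K'+x'=W-z'$ and $K'+z'=W-x'$.

**Case 1: $z'\ne w$.** The plan $R_{z'}$ and two pages of $U$ give (C3) with (α).

**Case 2: $z'=w$, and (α) held at the old checkpoint.** The plan from (α) has cost at most $c+2$, ends with $W-w$, and serves the waiting request for $u$. Since $u\in U$, the plan $R_{x'}$ can serve the same request at total cost at most $c+2$. This gives (C3) with (β), with $u$ in the role of $w$.

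**Case 3: $z'=w$, and (β) held at the old checkpoint.** We first show that a request for $z$ was released in item 3. If not, then $\{p',q'\}=\{x,w\}$ and $K'=K$. By tightness, $K$ is cached at the new checkpoint, and no page other than $x$ was fetched after the loop. So the cache was $K+z$ when the loop ended, and $w$ is still a hole. We would then have chosen $x'=w$, a contradiction.

Now follow the plan from (β), which ends with $K+z$ and serves $r$. Since $w$ was not demanded, this plan serves all demands of item 3. It also serves the new request for $z$ on arrival. Just before item 4, replace $z$ by $x$. The resulting plan has cost at most $c+2$ and ends with $W-w$. By passing the slot through a page of $U-z$, it serves the request for that page too, at total cost at most $c+3$. This gives (C3) with (α), with $z$ in the role of $w$. ∎

*Proof of Theorem 2.* The upper bound is Theorem A. For the lower bound, fix $N\ge2$. Start a round with Lemma 8, and apply Lemma 9 until a checkpoint is not tight or has index $N$.

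Suppose that the round stops at a checkpoint of index $c$ that is not tight. If (C1) holds with equality, some page of $K$ is a hole, and the adversary demands it. It then demands a hole in $K+p+q$. The algorithm has now made at least $(k+1)c$ fetches, and one of the two plans in (C2) serves these demands.

Otherwise the algorithm has made at least $(k+1)N-2$ fetches against a plan of cost at most $N$. Lemma 7 gives the ratio $k+1-2/N$, and $N$ is arbitrary. ∎

### 5.3 Three Pages and One Slot

**Lemma 10.** *For $k=1$ and $h=2$, every deterministic algorithm, even a clairvoyant one, has competitive ratio at least $\frac53$.*

*Proof.* Name the pages $p_0,p_1,p_2$, with indices taken modulo $3$, and let both caches hold $p_0$ at the start of a round. After rescaling time, consider requests $r_1,\dots,r_4$, where $r_i$ is for $p_i$ and has deadline $i$. The requests $r_1$ and $r_2$ arrive at time $0$, $r_3$ arrives at time $\frac32$, and $r_4$ arrives at time $\frac52$.

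The adversary stops at the first $j\in\{1,2,3\}$ such that the algorithm has made more than $j$ fetches by time $j$. Requests that have not yet arrived are then omitted. As long as it has not stopped, the fetches up to time $j$ are exactly $p_1,\dots,p_j$, in this order. Any further demand below is made before time $j+\frac12$.

- **Stop at $j=1$.** The algorithm has paid at least $2$, and a plan of cost $1$ exists.
- **Stop at $j=2$.** Fetching $p_1$ and $p_2$ at time $1$, in either order, gives plans of cost $2$ that end at different pages. Demand one of these pages that is a hole. The algorithm has paid at least $4$.
- **Stop at $j=3$.** One plan fetches $p_2,p_1$ at time $1$ and $p_3$ at time $3$. Another fetches $p_1$ at time $1$ and $p_3,p_2$ at time $2$. Both cost $3$, and they end at different pages. Demand one of these pages that is a hole. The algorithm has paid at least $5$.
- **No stop.** At time $3$ the algorithm holds $p_3$ and has not served $r_4$. Demand $p_3$ after time $4$. The algorithm pays at least $5$. The first plan of the previous case holds $p_1=p_4$ when $r_4$ arrives, so it serves everything at cost $3$.

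In every case the ratio is at least $\frac53$, and Lemma 7 applies. ∎

*Proof of Theorem 3.* For $k\ge2$, combine Proposition 1 with Theorem A, or with Theorem 1 for $h=2$. For $k=1$, combine Proposition 2 with Lemma 10. Both algorithms are nonclairvoyant, and both lower bounds allow clairvoyance. ∎

## 6 Lower Bound for Randomized Algorithms

We randomize the construction of Section 5.1. The adversary no longer observes the algorithm, so every round runs through all $h$ stages.

Let $A_0$ be the offline cache at the start of a round, and let $z_1,\dots,z_h$ be the other pages. First demand every page of $A_0$, one after another. Then release a request for each $z_i$ with deadline $T_i$, where $T_1<\dots<T_h$.

Stage $i$ takes place after $T_i$ and before the next deadline. Put $W_i=A_{i-1}+z_i$. Start with $M=\{z_1\}$ if $i=1$, and with $M=\emptyset$ otherwise. While $|M|<k$, perform a *pass*: demand every page of $M$, then demand a uniformly random page of $W_i\setminus M$ and add it to $M$. The final set $M$ is $A_i$.

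**Lemma 11.** *In each round the offline algorithm pays at most $h$, and every deterministic algorithm pays at least $hH_{k+1}-\frac1{k+1}$ in expectation.*

*Proof.* The offline plan is the one from the proof of Theorem 1, with $Z_i=\{z_i\}$ and $j=h$.

Suppose that $e$ of the pages $z_i$ are cached at the start of the round. Then $e$ pages of $A_0$ are holes, and they are fetched by the end of the opening demands. Each of the other $h-e$ pages $z_i$ is fetched by time $T_i$. This accounts for $h$ fetches. None of them is a fetch of a page of $W_i$ during stage $i$, because $W_i$ contains no $z_j$ with $j>i$.

At the start of a pass in stage $i$, fix a hole in $W_i$. If it lies in $M$, the pass demands it. Otherwise the pass demands it with probability $1/(k+1-|M|)$. In either case a demand forces a fetch during the pass. Summing over the passes gives an expected $H_k-1$ further fetches in stage $1$, and $H_{k+1}-1$ in each later stage. The total is

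$$h+(H_k-1)+(h-1)(H_{k+1}-1)=hH_{k+1}-\frac1{k+1}. \qquad ∎$$

*Proof of Theorem 4.* Concatenate $N$ rounds with fresh random choices. The resulting distribution does not depend on the algorithm. Every input in its support has $\mathrm{OPT}\le hN$. By Lemma 11 and averaging over the algorithm's random bits, some input forces an expected cost of at least $N(hH_{k+1}-\frac1{k+1})$. Let $N$ tend to infinity. ∎

## 7 Conclusion

The deterministic competitive ratio of paging with deadlines is $k+1$ when the number of pages is unrestricted, and FIFO attains it. With two holes the ratio is $k+\frac12$, except that it is $\frac53$ for a cache of size one.

Some finite cases remain open. Without clairvoyance, the only one is $h=3$, where the ratio lies between $k+\frac23$ and $k+1$. With clairvoyance and a fixed $h\ge3$, our bounds differ by $1/h$. The adversary of Section 5.2 chooses the order of deadlines after observing the algorithm, so it is possible that clairvoyance helps in these cases.

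We have not determined the exact randomized ratio. Theorem 4 shows that it exceeds $H_k$ whenever $h\ge2$, and it would be interesting to know whether $H_k+O(1)$ can be achieved.
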